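# Uniformly recurrent automatic ω-words are morphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every uniformly recurrent ω-word with an automatic presentation is morphic, and that a morphic description of it can be computed. Hence isomorphism of such words is decidable. At the third level of the pushdown hierarchy this collapse fails, and uniform recurrence is undecidable.

## 1. Introduction

An *ω-word* over a finite alphabet $A$ is a map $W:\mathbb N\to A$. We write $W[s,t)$ for its factor on the positions $s,\dots,t-1$. The word is *recurrent* if every factor occurs infinitely often, and *uniformly recurrent* if every factor occurs with bounded gaps. It is *morphic* if $W=h(\varphi^\infty(a))$ for a morphism $h$ and a substitution $\varphi$ prolongable on $a$. A substitution is *primitive* if some power of it sends every letter to a word containing all letters.

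The word $W$ is *automatic* if the structure $(\mathbb N,<,(W^{-1}(a))_{a\in A})$ has an automatic presentation [KN]. This means that the positions can be named bijectively by the words of a regular language so that synchronous finite automata recognize the order and the letters. Every first-order definable relation is then effectively regular.

This class is much larger than that of $k$-automatic sequences. If the names are ordered by length and then lexicographically, one obtains exactly the morphic words [RM]. Other orders give more: Bárány [Ba] found an infinite strict hierarchy of automatic words, with the morphic words as its first level.

Bárány raised the isomorphism problem for these words: *is there an algorithm that decides whether two presentations define the same ω-word?*

For morphic words, Mitrofanov [M1] and Durand [D3] proved that ultimate periodicity is decidable, and both did the same for uniform recurrence [M2, D4]. We use the following results. Derived words are recalled in Section 3.

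**Theorem 1.1** (Durand [D1, D2, D4]). *A uniformly recurrent morphic word is a coding of a fixed point of a primitive substitution, and it has finitely many derived words. These objects are computable. Equality of two uniformly recurrent morphic words is decidable.*

For general automatic words, Colcombet, Lhote and Ohlmann [CLO] recently proved that the monadic second-order (MSO) theory is decidable. Our main result describes the uniformly recurrent ones completely.

**Theorem 1.2.** *Every uniformly recurrent automatic ω-word is morphic. There is an algorithm that, given an automatic presentation of a uniformly recurrent word, outputs a morphic description of it.*

**Corollary 1.3.** *There is an algorithm that, given automatic presentations of two uniformly recurrent words, decides whether the words are equal.*

Thus Bárány's hierarchy collapses to its first level on uniformly recurrent words, and all these words have at most linear factor complexity. The corollary extends Durand's equality test from morphic descriptions to all automatic presentations. Uniform recurrence is a promise on the input in both statements. We do not decide whether an automatic word is uniformly recurrent, and we do not settle the unrestricted isomorphism problem.

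Morphic words also sit in a second hierarchy: they are the ω-words of the second level of the pushdown hierarchy [BC]. The third level contains the words generated by safe recursion schemes of order three [KNU]. There the picture is different.

**Theorem 1.4.** *From a counter machine one can compute a safe recursion scheme of order three that generates a binary ω-word $W$. If the machine never halts, $W$ is Sturmian and not morphic. If it halts, $W$ is not recurrent. In particular, uniform recurrence is undecidable at the third level.*

The proof of Theorem 1.2 has two parts. First, the machine model of [CLO] shows that $W$ has the same factors as a morphic word $V$, and that $W$ contains long prefixes of $V$ at positions governed by linear recurrences. Uncountably many words have the factors of $V$, so the main task remains: to locate $W$ among them. We do this arithmetically, in the number field of the Perron eigenvalue.

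The device of bounding all conjugates comes from the theory of Pisot expansions [Sc]. The link between morphic points and eventually periodic addresses is due to Holton and Zamboni [HZ]. We make no Pisot assumption, and conjugates on the unit circle need a separate argument, given in Section 5.

## 2. Reduction to a morphic language

A *yield-Hennie machine* is a one-tape Turing machine that works on its input between two end markers and can fork. For each state and scanned symbol, the transition is a finite list. Each item of the list is either an output letter or a move, that is, a new state, a symbol to write and a direction.

The run on an input is an ordered tree, in which every child works on its own copy of the tape. It is required that no branch visits a cell more than $K$ times, for a constant $K$. The *yield* of a node is the word of output letters below it, read from left to right. The output of the machine is the yield of the root.

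An *MSO set interpretation* is a function on words whose output positions are the colourings of the input that satisfy an MSO formula. The order and the letters of the output are also given by MSO formulas.

**Theorem 2.1** [CLO]. *Every MSO set interpretation from words to words can be effectively converted into a yield-Hennie machine.*

Let $W$ be automatic. Let $t_n$ be the first position whose name has length at least $n$, and put $f(n)=W[t_n,t_{n+1})$. Then $W=f(0)f(1)\cdots$, and the positions of $f(n)$ have names of length at most $n$. So $1^{n+1}\mapsto f(n)$ is an MSO set interpretation. Fix a machine for it.

**Lemma 2.2.** *We may assume that, whenever $f(n)$ is nonempty, every node of the run has nonempty yield.*

*Proof.* Let each cell record its number of visits, and let a branch stop if it would exceed $K$ visits. The configurations from which some branch reaches an output letter form a regular set, by the crossing-sequence argument [He]. Take a morphism to a finite monoid that recognizes this set.

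In a preliminary sweep, the machine writes in each cell the image of the tape to the right of that cell. From then on it keeps in its state the images of the two sides of the head. When it leaves a cell, it stores there the image of the side it is moving away from. Thus it always knows the image of its configuration, and it can omit the children with empty yield. ∎

We keep the letter $K$ for the visit bound of the new machine, and again let cells record their visits.

The *code* of a node is the word that lists, for each cell, the visits made to that cell on the path from the root, together with the items chosen. MSO formulas on codes can follow the path. Hence the set of codes, the ancestor relation and the left-to-right order are regular. The codes of the output leaves, ordered first by length and then from left to right, form another automatic presentation of $W$. We use this presentation from now on.

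**Lemma 2.3.** *Suppose that the lengths $|f(n)|$ are unbounded. Then one can compute nodes $\nu_m$ with codes $p_0p_1^mp_2$, where $p_1$ is nonempty, a word $s$, and nonerasing morphisms $\tau,h$, such that the yield of $\nu_m$ is $h(\tau^m(s))$ for all $m\ge0$. The lengths of these yields tend to infinity.*

*Proof.* Call a node *branching* if it has at least two children. For a node $\nu$ and an interval $J$ of cells, let $B(\nu,J)$ be the largest number of branching nodes with head in $J$ on a downward path from $\nu$. The *age* of a cell at $\nu$ is the number of visits to it before $\nu$.

Let $r$ be the largest integer for which $B(\nu,J)$ is unbounded over the pairs $(\nu,J)$ in which all cells of $J$ have age at least $r$. It exists, because $0$ has this property and $K$ does not. By maximality there is a constant $B_0$ such that

$$B(\nu,J)\le B_0\quad\text{if all cells of }J\text{ have age at least }r+1. \tag{1}$$

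The numbers $r$ and $B_0$ are computable, since they concern the number of marked letters in the words of a regular language.

Choose a pair $(\nu,J)$ with all ages at least $r$ and with $B(\nu,J)$ large. Splitting $J$ at the head, we may assume that the head lies outside $J$. By symmetry, assume that it lies to the left.

The words that encode $\nu$, $J$ and a path below $\nu$ with these properties form a regular language. If $B(\nu,J)$ is large enough, we can pump a factor inside $J$ that contains a branching of the path. This gives nodes $\nu_m$ with codes $p_0p_1^mp_2$ and with yields of length at least $m$. The tape at $\nu_m$ has the form $PU^mS$. The head is in $P$, and all cells of $U^m$ have age at least $r$.

For $0\le i\le m$, an *$i$-entry* is a node below $\nu_m$ at which the head is to the right of the cells of $PU^i$ for the first time since $\nu_m$. At an $i$-entry the remaining tape $U^{m-i}S$ is untouched, and the cells of the first $i$ copies of $U$ have age at least $r+1$. By (1), every path below the entry branches at most $B_1=B_0+K|P|$ times in the cells of $PU^i$.

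Let $L$ be the current content of those cells. We describe its behaviour by a table. For each state in which the head might step back into $L$, run all branches until they stop or leave $L$. Record the resulting list of output letters and exits. With each exit, record its state and, recursively, the table of the rewritten $L$. Cut off any branch that accumulates more than $B_1$ branchings in $L$.

The recursion has depth at most $K$, and the lists have bounded length. So there are finitely many tables. The *type* of an entry consists of its state and its table. The actual computation below an entry never meets the cut-off. Therefore the yield of an entry depends only on its type $\gamma$ and on $m-i$. Denote it by $Y(\gamma,m-i)$.

For each type $\gamma$ choose one representative, say an $i$-entry. The moves leading to it do not read the tape beyond $PU^i$, so it occurs below $\nu_m$ for every $m\ge i$. Continue from it until the $(i+1)$-entries, and let $\tau(\gamma)$ be the resulting list of output letters and types. This list is the same for all $m>i$.

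Put $h(\gamma)=Y(\gamma,0)$, and let $\tau$ and $h$ fix the output letters. Induction on $j$ gives $Y(\gamma,j)=h(\tau^j(\gamma))$. Finally, let $s$ be the list obtained by running from $\nu_m$ until the $0$-entries. The morphisms are nonerasing by Lemma 2.2. They are computed by starting from $s$ and adding a representative whenever a new type appears. ∎

A sequence is *$\mathbb N$-rational* if it counts the words of length $m$ in a regular language. Such a sequence satisfies a linear recurrence. On each residue class of a suitable modulus it is either eventually zero or of the form $Cm^d\rho^m(1+O(1/m))$, with $C>0$ and $\rho\ge1$ algebraic [BR, Chapter 8].

**Proposition 2.4.** *Let $W$ be automatic and uniformly recurrent. One can compute either a period of $W$, or a nonperiodic morphic word $V$ with the same factors as $W$ together with positions $y_0<y_1<\cdots$, with the following properties.*

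1. *For some $c>1$ and all large $m$, the word $W[y_m,y_{m+1})$ begins with a prefix of $V$ of length at least $c^m$.*
2. *For every first-order definable relation on $W$, the number of its tuples with all entries below $y_m$ is a computable $\mathbb N$-rational sequence in $m$.*

*Proof.* If $|f(n)|$ is bounded, the finitely many nonempty sets $\{n:f(n)=w\}$ are effectively regular. Then $W$ is ultimately periodic, hence periodic, with a computable period. Otherwise we apply Lemma 2.3 and the usual analysis of growing letters (cf. [M1, Section 2]).

Call a letter $\gamma$ *growing* if $|\tau^m(\gamma)|\to\infty$, and *bounded* otherwise. We consider only letters reachable from $s$. Suppose that $\tau^p(\gamma)=\alpha\gamma\beta$, where $\alpha$ or $\beta$ is a nonempty word of bounded letters. The iterates of that word are eventually periodic, so $W$ contains arbitrarily high powers of a computable word. By uniform recurrence this word is a period of $W$. Assume from now on that this case does not arise.

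Then every growing letter grows exponentially. Indeed, take a terminal strongly connected component of the occurrence graph on growing letters. If each of its letters had exactly one growing letter in its image, we would be in the excluded case. So some power of $\tau$ sends each letter of the component to a word containing at least two letters of the component.

The first growing letter of $\tau^m(s)$ is an eventually periodic function of $m$. Hence, for suitable $m_0$ and $p$, the word $\tau^{m_0}(s)$ begins with $e\gamma$, where $e$ consists of bounded letters and $\tau^p(\gamma)=\gamma\beta$. Replacing $p$ by a multiple, we may assume that $e'=h(\tau^{pm}(e))$ does not depend on $m\ge1$.

Put $V=\lim_m h(\tau^{pm}(\gamma))$. All factors of $V$ occur in $W$, so the two words have the same factors. If $V$ is periodic, which is decidable [M1, D3], we obtain a period of $W$.

Otherwise, let $y_m$ be the position that follows the prefix $e'$ in the yield of $\nu_{m_0+p(m+1)}$. These yields lie in distinct blocks $f(n)$, so property 1 follows from exponential growth.

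The leaf $y_m$ is definable from the code of its node. The codes of these nodes form a regular language, and their length is an affine function of $m$. Every position below $y_m$ has a code that is no longer than this. So the tuples in property 2, padded and paired with the code of the node, are the words of a given length in a regular language. ∎

In Sections 3–6 we assume that $W$ is not periodic, and we fix $V$ and $(y_m)$ as in the proposition.

## 3. The hierarchy of tiles

A *return word* to a prefix $u$ of $V$ is a factor that runs from one occurrence of $u$ to the next. Number the return words in order of first appearance. Writing $V$ as a product of return words gives the *derived word* $D_u$, and a morphism $\Theta_u$ with $V=\Theta_u(D_u)$. The return words form a code [D1].

**Lemma 3.1.** *One can compute an alphabet $\Gamma$, a morphism $\Theta$ and a primitive substitution $\sigma$ on $\Gamma$, with Perron eigenvalue $\lambda>1$, that have the following property. There are increasing prefixes $u_k$ of $V$, of length $O(\lambda^k)$, such that $\Theta\sigma^k$ maps $\Gamma$ bijectively onto the return words to $u_k$.*

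*Proof.* Start with the first letter of $V$, and repeatedly replace the current prefix $u$ by $u'=\Theta_u(1)u$. By [D1], $D_{u'}$ is the derived word of $D_u$ with respect to its first letter, and $\Theta_{u'}=\Theta_u\psi$, where $\psi$ depends only on $D_u$.

By Theorem 1.1 this sequence of derived words is eventually periodic. Let $\sigma$ be the product of the morphisms $\psi$ over one period, and let the $u_k$ be the corresponding prefixes.

Since $V$ is not periodic, the lengths of the return words tend to infinity. So the words $\sigma^k(\gamma)$ are ever longer factors of a uniformly recurrent word, and $\sigma$ is primitive. Finally, $|u_{k+1}|-|u_k|=O(\lambda^k)$. ∎

Extend $W$ to a two-sided word $\widehat W$ with the same factors. Any such extension will do.

A *boundary of level $k$* is a position of $\widehat W$ at which $u_k$ occurs. It is also a boundary of every lower level. The interval between two consecutive boundaries of level $k$ is a *tile of level $k$*. It has *type* $\gamma$ if it spells $\Theta\sigma^k(\gamma)$. A tile of level $k+1$ and type $\gamma$ splits into tiles of level $k$ according to $\sigma(\gamma)$.

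Let $b_k$ be the first nonnegative boundary of level $k$. The interval $[b_k,b_{k+1})$ consists of a bounded number of tiles of level $k$.

**Lemma 3.2.** *An interval between two boundaries of level $k$ is a disjoint union of tiles of levels at least $k$, with a bounded number of tiles of each level.*

*Proof.* Take the maximal tiles contained in the interval. The parent of such a tile crosses one of the two endpoints. So there are at most $2\max_\gamma|\sigma(\gamma)|$ maximal tiles of each level. ∎

By Proposition 2.4 and Lemma 3.1, after discarding finitely many $y_m$ we find $\varepsilon>0$ such that

$$y_m\text{ is a boundary of level }\lfloor\varepsilon m\rfloor. \tag{2}$$

Let $\mathbb K=\mathbb Q(\lambda)$. Choose a positive Perron eigenvector $\ell$ whose entries are algebraic integers of $\mathbb K$, and extend it additively to words. Thus $\ell(\sigma(\gamma))=\lambda\ell(\gamma)$.

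For boundaries $t\le t'$, let $\ell[t,t')$ be the sum of $\ell$ over the types of the level $0$ tiles in $[t,t')$. A tile of level $k$ and type $\gamma$ then has length $\lambda^k\ell(\gamma)$. Put $\xi(t)=\ell[b_0,t)$ for $t\ge b_0$, and $\xi(t)=-\ell[t,b_0)$ otherwise.

Boundaries of level $0$ and the types of their tiles are first-order definable in $W$. Write $\gamma(t)$ for the type of the level $0$ tile that begins at $t$.

**Lemma 3.3.** *Let $F(\gamma,X)$, for $\gamma\in\Gamma$, be polynomials in $X$ with algebraic coefficients. Then the sum of $F(\gamma(t),\xi(t))$ over the level $0$ boundaries $t\in[b_0,y_m)$ is a linear recurrence sequence of algebraic numbers in $m$.*

*Proof.* Expand each power $\xi(t)^j$ as a sum over $j$-tuples of boundaries below $t$. The sum becomes a linear combination of the counts in Proposition 2.4(2). ∎

In particular, $\xi(y_m)$ is a positive combination of $\mathbb N$-rational sequences, and it grows exponentially. Passing to an arithmetic progression of indices, we may assume that

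$$\xi(y_m)=Cm^d\rho^m(1+O(1/m)),\qquad \rho>1\text{ algebraic}. \tag{3}$$

## 4. The centre of the hierarchy

Call a place $w$ of $\mathbb K$, finite or infinite, *contracting* if $|\lambda|_w<1$. By the product formula, there is at least one. For boundaries $t\le t'$ of level $k$, Lemma 3.2 gives

$$\bigl|\ell[t,t')\bigr|_w\le C_w|\lambda|_w^k \tag{4}$$

at every contracting place. At finite places we may take $C_w=1$.

**Lemma 4.1.** *There is a computable $z\in\mathbb K$ such that $\xi(y_m)\to z$ at every contracting place.*

*Proof.* The sequence $d_m=\xi(y_{m+1})-\xi(y_m)$ satisfies a linear recurrence. By (2) and (4), it tends to $0$ at every contracting place.

Its minimal polynomial $Q$ does not vanish at $1$. Otherwise $Q=(X-1)Q_1$, and applying $Q_1$ to the sequence would give a nonzero constant sequence tending to $0$.

So the rational function $R(X)=\sum d_mX^m\in\mathbb K(X)$ has no pole at $1$. At each contracting place the series $\sum d_m$ converges, and its sum is $R(1)$. Take $z=\xi(y_0)+R(1)$. ∎

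Put $x(t)=\xi(t)-z$. Taking $t'=y_m$ in (4) and letting $m\to\infty$, we obtain

$$|x(t)|_w\le C_w|\lambda|_w^k \tag{5}$$

for every boundary $t$ of level $k$ and every contracting place $w$.

**Proposition 4.2.** *The numbers $\lambda^{-k}x(b_k)$, $k\ge0$, form a finite set.*

*Proof.* At a finite contracting place these numbers are integral, by (5). At any other finite place $\lambda$ is a unit, so their absolute values are at most $\max(1,|z|_w)$. Hence they have a common denominator. It remains to bound them at each infinite place.

If $|\lambda|_w<1$, the bound is (5). If $|\lambda|_w>1$, it follows by summing the estimates $|x(b_{k+1})-x(b_k)|_w=O(|\lambda|_w^k)$. The case $|\lambda|_w=1$ is Proposition 5.1 below. ∎

## 5. Conjugates on the unit circle

Let $\eta$ be a conjugate of $\lambda$ with $|\eta|=1$. For $a\in\mathbb K$, write $a^\eta$ for its image under $\lambda\mapsto\eta$. The tiles alone give only

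$$x(b_{k+1})^\eta-x(b_k)^\eta=O(1), \tag{6}$$

which still allows linear growth.

**Proposition 5.1.** *The sequence $x(b_k)^\eta$ is bounded.*

We first construct polynomials whose sums over tiles scale exactly.

**Lemma 5.2.** *For each $j\ge1$ there are polynomials*
$$F_j(\gamma,X)=\ell(\gamma)X^j+\text{terms of lower degree}$$
*with algebraic coefficients and the following property. For a tile of level $k$ and type $\gamma$ that begins at $t$, the sum of $F_j(\gamma(t'),x(t')^\eta)$ over its level $0$ boundaries $t'$ equals*

$$(\lambda\eta^j)^k\,F_j\bigl(\gamma,\eta^{-k}x(t)^\eta\bigr). \tag{7}$$

*Proof.* Define an operator on $\Gamma$-tuples of polynomials by

$$(\mathcal LF)(\gamma,X)=\sum_{i=1}^rF\bigl(\gamma_i,\ \eta X+\ell(\gamma_1\cdots\gamma_{i-1})^\eta\bigr),\qquad \sigma(\gamma)=\gamma_1\cdots\gamma_r.$$

By induction on $k$, the sum of any $F$ over the tile equals $(\mathcal L^kF)(\gamma,\eta^{-k}x(t)^\eta)$. So we need $\mathcal LF_j=\lambda\eta^jF_j$.

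The operator $\mathcal L$ does not raise degrees. On the coefficients of $X^i$ it acts, modulo lower degrees, as $\eta^i$ times the incidence matrix of $\sigma$. Hence $(\mathcal L-\lambda\eta^j)(\ell X^j)$ has degree less than $j$.

It now suffices to show that $\lambda\eta^j$ is not an eigenvalue of $\mathcal L$ in degrees less than $j$. Suppose that $\lambda\eta^j=\lambda'\eta^i$, where $i<j$ and $\lambda'$ is an eigenvalue of the incidence matrix. Then $|\lambda'|=\lambda$, so $\lambda'=\lambda$ by primitivity. Thus $\eta$ is a root of unity, which is impossible for a conjugate of $\lambda$. ∎

Let $S_j(m)$ be the sum of $F_j(\gamma(t),x(t)^\eta)$ over the level $0$ boundaries $t\in[y_m,y_{m+1})$. The expansion used in Lemma 3.3 applies equally to powers of $x(t)^\eta$. It shows that $S_j$ is a linear recurrence sequence of algebraic numbers.

Put

$$L_m=\ell[y_m,y_{m+1}),\qquad k(m)=\lfloor\log_\lambda L_m\rfloor,\qquad a_m=x(b_{k(m)})^\eta$$

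for large $m$. By (3), $L_m=C'm^d\rho^m(1+O(1/m))$ with $C'>0$. Hence $k(m+1)-k(m)=O(1)$, and (6) gives $a_{m+1}-a_m=O(1)$.

**Lemma 5.3.** *For each fixed $j\ge1$,*
$$S_j(m)=L_m\,a_m^{\,j}+O\bigl(L_m(1+|a_m|)^{j-1}\bigr).$$

*Proof.* Split $[y_m,y_{m+1})$ into tiles as in Lemma 3.2. Their levels are at most $k(m)+O(1)$. Let one of them have level $k$ and type $\gamma$, and let it begin at $t$.

By (3), both $t$ and $b_{k(m)}$ lie within distance $O(\lambda^{k(m)})$ of the origin. Apply Lemma 3.2 to the interval between them. Each tile in it changes $x^\eta$ by $O(1)$, so

$$x(t)^\eta=a_m+O\bigl(1+|k(m)-k|\bigr).$$

By (7), our tile contributes

$$\lambda^k\ell(\gamma)a_m^{\,j}+O\Bigl(\lambda^k\bigl(1+|k(m)-k|\bigr)^j(1+|a_m|)^{j-1}\Bigr).$$

The lengths $\lambda^k\ell(\gamma)$ add up to $L_m$. There are boundedly many tiles of each level, so the errors add up to the stated bound. ∎

*Proof of Proposition 5.1.* It is enough to bound $a_m$. We know that $a_m=O(m)$, and Lemma 5.3 gives $a_m=S_1(m)/L_m+O(1)$.

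Thus the linear recurrence sequence $S_1$ is $O(m^{d+1}\rho^m)$. Its exponential-polynomial form gives $a_m=mT(m)+O(1)$, where $T$ is a trigonometric polynomial. Since $a_m$ has bounded increments, $T(m+1)-T(m)\to0$. A trigonometric polynomial that tends to zero vanishes, so $T$ is constant:

$$a_m=cm+O(1).$$

Suppose that $c\ne0$. By Lemma 5.3, $S_j(m)\sim L_m(cm)^j$ for every $j$, so $S_j(m+1)/S_j(m)\to\rho$. Therefore *the same number $\rho$ is a root of the minimal polynomial of $S_j$ for every $j$*.

The number $\eta^{-1}=\bar\eta$ is a conjugate of $\eta$. So the minimal polynomial of $\lambda$ is reciprocal, and $\lambda^{-1}$ is a conjugate of $\eta$. Choose an automorphism $g$ of $\overline{\mathbb Q}$ with $g(\eta)=\lambda^{-1}$. The embedding $a\mapsto g(a^\eta)$ defines a contracting place of $\mathbb K$.

Apply $g$ to (7). By (5), the arguments $g(\eta^{-k}x(t)^\eta)$ are bounded. Also $|g(\lambda\eta^j)|\le\lambda^{1-j}$. So a tile of level $k$ contributes $O(\lambda^{(1-j)k})$ to $g(S_j(m))$.

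By (2) and Lemma 3.2, the interval $[y_m,y_{m+1})$ splits into tiles of levels at least $\lfloor\varepsilon m\rfloor$, boundedly many of each level. Hence, for each fixed $j\ge2$,

$$g(S_j(m))=O\bigl(\lambda^{(1-j)\varepsilon m}\bigr).$$

The number $g(\rho)$ is a root of the minimal polynomial of this sequence. So $|g(\rho)|\le\lambda^{(1-j)\varepsilon}$ for every $j\ge2$. This forces $g(\rho)=0$, a contradiction. Thus $c=0$. ∎

## 6. The morphic description and the algorithm

*Proof of Theorem 1.2.* Represent a tile $[t,t')$ by the real interval $[x(t),x(t'))$. For each $k$, the tiles of level $k$ partition $\mathbb R$.

Let the level $k$ tile containing $0$ have type $\gamma_k$ and left end $-\lambda^k\theta_k$, so that $0\le\theta_k<\ell(\gamma_k)$. Since $x(b_k)=O(\lambda^k)$, only a bounded number of level $k$ tiles separate it from $b_k$. By Proposition 4.2, the pairs $(\gamma_k,\theta_k)$ form a finite set.

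Define a map $\Phi$ on pairs $(\gamma,\theta)$ with $0\le\theta<\ell(\gamma)$ as follows. Subdivide $[0,\lambda\ell(\gamma))$ according to $\sigma(\gamma)$, and find the piece containing $\lambda\theta$. Then $\Phi(\gamma,\theta)$ is the type of that piece together with the offset of $\lambda\theta$ in it. By construction,

$$(\gamma_k,\theta_k)=\Phi(\gamma_{k+1},\theta_{k+1}).$$

Some pair occurs for infinitely many $k$. It therefore lies on a cycle of $\Phi$, and all the pairs lie on this cycle. Since $\Phi$ permutes the cycle, the sequence $(\gamma_k,\theta_k)$ is purely periodic. Let $p$ be the length of the cycle.

Write $\sigma^p(\gamma_0)=\alpha\gamma_0\beta$, where the displayed $\gamma_0$ marks the tile containing $0$. The tile of level $np$ containing $0$ has right end $\lambda^{np}(\ell(\gamma_0)-\theta_0)$, which tends to infinity. Hence $\beta$ is nonempty. Starting from the level $0$ tile containing $0$, the word $\widehat W$ reads

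$$\Theta\bigl(\gamma_0\,\beta\,\sigma^p(\beta)\,\sigma^{2p}(\beta)\cdots\bigr). \tag{8}$$

This word is morphic: add to $\sigma^p$ a new letter $\star\mapsto\star\beta$, and put $\Theta(\star)=\Theta(\gamma_0)$. The word $W$ is obtained from (8) by adding or deleting a finite prefix. So $W$ is morphic.

It remains to find this description. Proposition 2.4 and Lemmas 3.1 and 4.1 compute $V$, $\Theta$, $\sigma$ and $z$. Once $(\gamma_0,\theta_0)$ is known, we iterate $\Phi$ until this pair returns, and this gives (8). The only difficulty is that the tile containing $0$ may lie to the left of $W$, in the unknown extension.

From $z$ compute a bound $N_0$ such that this tile begins at a position at least $-N_0$. For each large $N$, list the factors of $V$ of the form $eW[0,N)$ with $|e|=N_0$. Each of them determines a candidate for $(\gamma_0,\theta_0)$ and for the position of its tile. Iterate $\Phi$ on all candidates, for all $N$, in parallel. Every candidate that returns to itself gives, through (8), a uniformly recurrent morphic word as a proposed tail of $W$.

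Stop when, for some $N$, all candidates have returned and their proposed tails agree from the largest of their starting positions on. Theorem 1.1 provides the test for agreement.

A true extension is always among the candidates, so the answer is correct. For large $N$, every listed word $e$ is a left extension of the whole of $W$. The argument above applies to every two-sided extension, so all candidates then return and agree. Thus the algorithm stops. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2.

## 7. The third level of the pushdown hierarchy

Given positive integers $p_n,q_n$, define

$$u_0=a,\quad v_0=b,\qquad u_{n+1}=u_n^{q_n}v_n,\quad v_{n+1}=u_n,\qquad W=\prod_{n\ge0}u_n^{p_n}v_n. \tag{9}$$

**Lemma 7.1.** *If $p_n<q_n$ for all $n$, then $W$ is Sturmian. If $p_n\ge q_n+5$ for some $n$, then $W$ is not recurrent.*

*Proof.* The $u_n$ are standard words, and they converge to a Sturmian word [Lo, Chapter 2]. In the first case, induction shows that $\prod_{i<n}u_i^{p_i}v_i$ is a suffix of $u_n$. So $W$ has the same factors as that Sturmian word.

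In the second case put $u=u_n$, $v=v_n$ and $q=q_n$. Induction gives $uv\ne vu$ and $|v|\le|u|$. The word $uvu$ does not have period $|u|$, since otherwise both $uv$ and $vu$ would be prefixes of $u^\infty$.

A tail of $W$ is a product of the words $u_{n+2}=(u^qv)^{q_{n+1}}u$ and $v_{n+2}=u^qv$. In this tail, consecutive copies of $v$ are separated by $q$ or $q+1$ copies of $u$. So every factor of the tail of length $(q+5)|u|$ contains $uvu$. Hence $u^{p_n}$ occurs in $W$ but not in the tail. ∎

Call the pair $(p_n,q_n)$ *polynomially generated* if $p_n=p(\mathbf x_n)$, $q_n=q(\mathbf x_n)$ and $\mathbf x_{n+1}=\mathbf P(\mathbf x_n)$. Here $\mathbf x_0$ is a vector of positive integers, and $p,q,P_1,\dots,P_d$ are nonzero polynomials with coefficients in $\mathbb N$.

**Lemma 7.2.** *If $(p_n,q_n)$ is polynomially generated, then the word (9) is generated by a safe scheme of order three.*

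*Proof.* Give words the type $o\to o$, and give numbers the type $(o\to o)\to o\to o$ of Church numerals. Take the rules

$$\mathsf{Cat}\,f\,g\,z\to f(g\,z),\qquad \mathsf{One}\,f\,z\to f\,z,$$
$$\mathsf{Add}\,x\,y\,f\,z\to x\,f\,(y\,f\,z),\qquad \mathsf{Mul}\,x\,y\,f\,z\to x\,(y\,f)\,z.$$

They express each of our polynomials $P$ by a term $\hat P$. Add the rules

$$S\to F\,\hat{\mathbf x}_0\,a\,b,\qquad F\,x_1\cdots x_d\,u\,v\to \hat p\;u\;\Bigl(v\,\bigl(F\,\hat P_1\cdots\hat P_d\,(\mathsf{Cat}\,(\hat q\,u)\,v)\,u\bigr)\Bigr).$$

This scheme generates (9). Its types are homogeneous and have order at most three. No argument contains a parameter of lower order than the argument itself, which is the safety condition of [KNU]. ∎

The next lemma uses Maslov's dequantization, which approximates a maximum by the logarithm of a sum (see [Vi]).

**Lemma 7.3.** *From a counter machine one can compute a polynomially generated pair with $q_n\to\infty$ such that $p_n<q_n$ if the machine has not halted after $n$ steps, and $p_n\ge8q_n$ if it has.*

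*Proof.* Encode the configuration at time $n$ by a vector $\mathbf c_n$, consisting of the counter values and one bit for each state. Let the halting state be absorbing.

The function $r(t)=\min(1,\max(0,3t-1))$ equals $0$ for $t\le1/3$ and $1$ for $t\ge2/3$. The new state bits, and the decisions to increment or decrement a counter, are Boolean functions of the values of $r$ on the coordinates. So $\mathbf c_{n+1}=E(\mathbf c_n)$ for a tuple $E$ of expressions built from variables, $0$, $1$, $+$, $-$ and $\max$. Near a configuration all these Boolean functions are constant. Therefore

$$\|E(\mathbf t)-E(\mathbf c_n)\|_\infty\le\|\mathbf t-\mathbf c_n\|_\infty\quad\text{whenever }\|\mathbf t-\mathbf c_n\|_\infty\le\tfrac13. \tag{10}$$

In $E$, replace $0,1,+,-,\max$ by $1,B,\times,/,+$ respectively. This gives a tuple $\widehat E(\mathbf X,B)$ of rational functions without subtraction. Let $M$ be the number of occurrences of $\max$ in $E$. Induction on the expressions gives, for positive $\mathbf X$ and $B\ge2$,

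$$\|\log_B\widehat E(\mathbf X,B)-E(\log_B\mathbf X)\|_\infty\le M/\log_2B. \tag{11}$$

Define, coordinatewise,

$$B_0=2^{6M+9},\quad \mathbf X_0=B_0^{\mathbf c_0},\qquad B_{n+1}=B_n^2,\quad \mathbf X_{n+1}=\widehat E(\mathbf X_n,B_n)^2.$$

By (10), (11) and induction on $n$,

$$\|\log_{B_n}\mathbf X_n-\mathbf c_n\|_\infty\le\sum_{i<n}\frac{M}{2^i(6M+9)}<\frac13.$$

Let $H_n$ be the coordinate of $\mathbf X_n$ that belongs to the halting state. Then $H_n^2/B_n<1$ before the machine halts, and $H_n^2/B_n\ge B_n^{1/3}\ge8$ afterwards.

Keep a separate numerator and denominator for each coordinate. Since $\widehat E$ has no subtraction, these evolve by nonzero polynomials with coefficients in $\mathbb N$. Writing $H_n=N_n/D_n$, we take $p_n=N_n^2$ and $q_n=B_nD_n^2$. ∎

*Proof of Theorem 1.4.* Apply Lemmas 7.1 and 7.2 to the pair from Lemma 7.3. If the machine halts, $W$ is not recurrent.

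If it does not halt, $W$ is Sturmian, hence uniformly recurrent, and it contains the powers $u_n^{q_n}$ with $q_n\to\infty$. By Theorem 1.1, a nonperiodic uniformly recurrent morphic word is a coding of a primitive fixed point, and such words contain powers of bounded exponent only [D1]. So $W$ is not morphic.

Since halting of counter machines is undecidable, so is uniform recurrence for these words. ∎

## References

[Ba] V. Bárány, *A hierarchy of automatic ω-words having a decidable MSO theory*, RAIRO Theor. Inform. Appl. 42 (2008), 417–450.

[BR] J. Berstel, C. Reutenauer, *Noncommutative Rational Series with Applications*, Cambridge University Press, 2011.

[BC] L. Braud, A. Carayol, *Linear orders in the pushdown hierarchy*, ICALP 2010.

[CLO] T. Colcombet, N. Lhote, P. Ohlmann, *Expregular functions*, arXiv:2602.21019.

[D1] F. Durand, *A characterization of substitutive sequences using return words*, Discrete Math. 179 (1998), 89–101.

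[D2] F. Durand, *HD0L ω-equivalence and periodicity problems in the primitive case*, Unif. Distrib. Theory 7 (2012), 199–215.

[D3] F. Durand, *Decidability of the HD0L ultimate periodicity problem*, RAIRO Theor. Inform. Appl. 47 (2013), 201–214.

[D4] F. Durand, *Decidability of uniform recurrence of morphic sequences*, Internat. J. Found. Comput. Sci. 24 (2013), 123–146.

[He] F. C. Hennie, *One-tape, off-line Turing machine computations*, Information and Control 8 (1965), 553–578.

[HZ] C. Holton, L. Q. Zamboni, *Directed graphs and substitutions*, Theory Comput. Syst. 34 (2001), 545–564.

[KN] B. Khoussainov, A. Nerode, *Automatic presentations of structures*, Logic and Computational Complexity, LNCS 960 (1995), 367–392.

[KNU] T. Knapik, D. Niwiński, P. Urzyczyn, *Higher-order pushdown trees are easy*, FoSSaCS 2002.

[Lo] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

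[M1] I. Mitrofanov, *Periodicity of morphic words* (in Russian), arXiv preprint, October 2011.

[M2] I. Mitrofanov, *On uniform recurrence of HD0L systems*, arXiv preprint, 2011.

[RM] M. Rigo, A. Maes, *More on generalized automatic sequences*, J. Autom. Lang. Comb. 7 (2002), 351–376.

[Sc] K. Schmidt, *On periodic expansions of Pisot numbers and Salem numbers*, Bull. London Math. Soc. 12 (1980), 269–278.

[Vi] O. Viro, *Dequantization of real algebraic geometry on logarithmic paper*, European Congress of Mathematics (Barcelona, 2000), Vol. I, Birkhäuser, 2001.
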